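\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\P}{\operatorname{\mathsf{P}}}
\newcommand{\E}{\operatorname{\mathsf{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vp}{\varepsilon}
\newcommand{\vpi}{\varphi}
\newcommand{\ps}{\overline{\Phi}}

\title{A short proof of the sharp\\ Rademacher--Gaussian tail comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S_n$ be a weighted sum of independent random signs with variance $1$, and
let $Z$ be standard normal. We give a short elementary proof that the smallest
$c$ for which $\P(S_n\ge x)\le c\P(Z\ge x)$ always holds is
$1/\big(4\P(Z\ge\sqrt2\,)\big)$. Pinelis located this constant to within about
one percent using computer algebra, and Bentkus and Dzindzalieta determined it
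using the Berry--Esseen theorem. The present proof needs neither tool. Its new
step is Markov's inequality for the function $s^2-\frac14+\frac1\pi\cos\pi s$.
\end{abstract}

\section{Introduction and summary}\label{intro}

Consider the normalized Rademacher sum
\[
S_n:=a_1\vp_1+\dots+a_n\vp_n,\qquad a_1^2+\dots+a_n^2=1,
\]
in which the $a_i$ are real and the $\vp_i$ are independent and uniformly
distributed on $\{-1,1\}$. Write $\vpi$ for the density of a standard normal
variable $Z$, and put $\ps(x):=\P(Z\ge x)$. We are concerned with the smallest
constant $c_*$ that can serve as $c$ in
\begin{equation}\label{eq:comp}
\P(S_n\ge x)\le c\,\ps(x)
\end{equation}
for all such sums and all $x\in\R$.

Hoeffding's bound $e^{-x^2/2}$ does not show that $c_*$ is finite, since it
exceeds $\ps(x)$ by a factor of order $x$ when $x$ is large. Building on work of
Eaton~\cite{eaton}, Pinelis~\cite{pin94} established \eqref{eq:comp} with
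$c=2e^3/9\approx4.46$. Bobkov, G\"otze and Houdr\'e~\cite{bgh} found a brief
induction on $n$ that gives $c\approx12.01$, and Bentkus~\cite{bent} reached
$c\approx4.00$ by a related method. The main theorem of Pinelis~\cite{pin07}
states that $c_*\in[c_1,c_2]$, where
\[
c_1:=\frac1{4\ps(\sqrt2\,)}\approx3.18,\qquad
c_2:=c_1\bigg(1+\frac1{250}
\Big(1+\frac{\vpi(\sqrt3\,)}{\ps(\sqrt3\,)}\Big)\bigg)\approx3.22 .
\]
Its proof divides a rectangle into sixteen pieces, several of which are handled
by computer algebra.

Bentkus and Dzindzalieta~\cite{bd} later showed that $c_*=c_1$, and theirs is
the simplest earlier proof of either result that we know. In the critical range
$\sqrt2<x<\sqrt3$ they distinguish three cases, according to the size of
$a:=\max_i|a_i|$. For $a$ up to about $0.16$ they invoke the Berry--Esseen
theorem for non-identically distributed summands, with the constant $0.56$. For
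$a\ge(3-2\sqrt2\,)x$ they use a two-level Chebyshev inequality. In between, they
combine that inequality with the induction hypothesis, and then need four lemmas
to verify a transcendental inequality in $a$ and $x$.

This note gives a simpler proof of the results of \cite{pin07} and \cite{bd}.

\begin{theorem}[Main]\label{th:main}
The best constant in \eqref{eq:comp} is $c_*=c_1$. In particular,
$c_*\in[c_1,c_2]$.
\end{theorem}

The new ingredient is Lemma~\ref{lem:small}, which settles the critical range
for all $a\le\frac12$ in a few lines. It replaces the Berry--Esseen theorem, and
it reaches far enough that the intermediate case disappears, together with its
four lemmas. No outside result beyond Markov's inequality and calculus is
needed, and the only numerical input is three entries of a normal table.

The remaining ingredients are known, and we prove them here for completeness.
The induction and Lemma~\ref{lem:bgh} are due to~\cite{bgh}. The treatment of
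$x\le\sqrt2$ follows \cite{bent,pin07}. The division into cases by the size of
$a$ comes from~\cite{bd}, and Lemma~\ref{lem:large} is a condensed form of the
argument given there for large $a$.

As in \cite{pin07,bd}, an observation of Efron~\cite{efron} carries the theorem
over to self-normalized sums. Suppose that the law of $(X_1,\dots,X_n)$ is
invariant under all changes of signs of the coordinates, and let
\[
V_n:=\frac{X_1+\dots+X_n}{\sqrt{X_1^2+\dots+X_n^2}},
\]
with $0/0:=0$. Given $|X_1|,\dots,|X_n|$, the variable $V_n$ is either zero or
distributed as a normalized Rademacher sum. Averaging yields the following.

\begin{corollary}
For every real $x$, $\P(V_n\ge x)\le c_1\ps(x)$.
\end{corollary}

\section{Proof of Theorem~\ref{th:main}}\label{proof}

We bound the tail directly for $x\le\sqrt3$ and use induction only for
$x>\sqrt3$. Chebyshev's inequality is good enough up to $\sqrt2$. To go further,
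one has to exclude the laws for which it is nearly sharp, namely those
concentrated near $\{0,\pm x\}$. If some coefficient is large, conditioning on
its sign does this. If none is large, then $\E\cos\pi S_n$ is almost zero, so
that $S_n$ cannot have too much mass near the origin.

Subsection~\ref{statements} states four lemmas and derives the theorem from
them. Subsection~\ref{proofs} proves the lemmas.

\subsection{Statements of the lemmas and deduction of the theorem}
\label{statements}

Reordering the coefficients or changing their signs does not affect the law of
$S_n$, so we assume that $a_n=a=\max_i|a_i|$. The variable $T:=S_n-a\vp_n$ is
symmetric, $\E T^2=1-a^2$, and
\begin{equation}\label{eq:split}
\P(S_n\ge x)=\tfrac12\P(T\ge x-a)+\tfrac12\P(T\ge x+a).
\end{equation}
Put $h:=c_1\ps$.

\begin{lemma}[Small coefficients]\label{lem:small}
If $a\le\frac12$ and $x>1$, then
\[
\P(S_n\ge x)\le p(x):=\frac{0.095}{x-1}.
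\]
\end{lemma}

\begin{lemma}[A large coefficient]\label{lem:large}
If $a\ge\frac12$ and $1<x\le2$, then
\[
\P(S_n\ge x)\le q(x):=\frac1{4(x^2-1)}.
\]
\end{lemma}

\begin{lemma}[Comparison with the normal tail]\label{lem:h}
We have
\[
h(x)\ge
\begin{cases}
1&\text{if }x\le0,\\
1/2&\text{if }0<x\le1,\\
1/(2x^2)&\text{if }1\le x\le\sqrt2,\\
\max\{p(x),q(x)\}&\text{if }\sqrt2\le x\le\sqrt3.
\end{cases}
\]
\end{lemma}

\begin{lemma}[Induction step]\label{lem:bgh}
If $x\ge\sqrt3$ and $0\le a<1$, then $\ps(u)+\ps(v)\le2\ps(x)$, where
\[
u:=\frac{x-a}{\sqrt{1-a^2}},\qquad v:=\frac{x+a}{\sqrt{1-a^2}}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The sum $(\vp_1+\vp_2)/\sqrt2$ equals $\sqrt2$ with probability $\frac14$, so
$c_*\ge c_1$. We must show that $\P(S_n\ge x)\le h(x)$ for all $x$.

For $x\le\sqrt3$ this follows from Lemma~\ref{lem:h}. Indeed, each of the four
expressions listed there bounds $\P(S_n\ge x)$: the first trivially, the second
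by symmetry, the third by symmetry and Chebyshev's inequality, and the fourth by
Lemmas~\ref{lem:small} and~\ref{lem:large}.

For $x>\sqrt3$ we use induction on $n$. If $a=1$, and in particular if $n=1$,
then $\P(S_n\ge x)=0$. Otherwise $T/\sqrt{1-a^2}$ is a normalized Rademacher sum
of $n-1$ terms, so its tail is at most $h$ on all of $\R$. By \eqref{eq:split}
and Lemma~\ref{lem:bgh},
\[
\P(S_n\ge x)\le\tfrac12h(u)+\tfrac12h(v)\le h(x).\qedhere
\]
\end{proof}

\subsection{Proofs of the lemmas}\label{proofs}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Consider the even function
\[
f(s):=s^2-\tfrac14+\tfrac1\pi\cos\pi s .
\]
Its derivative $2s-\sin\pi s$ is nonpositive on $[0,\frac12]$, by concavity of
the sine, and nonnegative on $[\frac12,\infty)$. Hence $f\ge f(\frac12)=0$ on
$\R$. By periodicity of the cosine,
\[
f(s)=f(|s|-2)+4(|s|-1)\ge4(x-1)\qquad\text{whenever }|s|\ge x .
\]
Integrating $\tan t\ge t$ gives the standard estimate
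$0\le\cos t\le e^{-t^2/2}$ for $|t|\le\frac\pi2$. Since all $|a_i|\le\frac12$,
it follows that
\[
\E\cos\pi S_n=\prod_{i=1}^n\cos\pi a_i\le e^{-\pi^2/2}.
\]
Symmetry and Markov's inequality now give
\[
8(x-1)\P(S_n\ge x)=4(x-1)\P(|S_n|\ge x)
\le\E f(S_n)\le\tfrac34+\tfrac1\pi e^{-\pi^2/2}.
\]
As $\pi e^{\pi^2/2}>3e^4>100$, the right-hand side is less than
$0.76=8\cdot0.095$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
Here $a<x\le4a$, so $\frac{x+a}{x-a}\ge\frac53>\sqrt2$. Therefore
\[
\mathbf 1\{|T|\ge x-a\}+\mathbf 1\{|T|\ge x+a\}\le\frac{T^2}{(x-a)^2}.
\]
Taking expectations, and using \eqref{eq:split} and the symmetry of $T$, we get
\[
4\P(S_n\ge x)\le\frac{1-a^2}{(x-a)^2}\le\frac1{x^2-1}.
\]
The last step holds because $(x-a)^2-(1-a^2)(x^2-1)=(1-ax)^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:h}]
The tabulated values $\ps(1)=0.1586\ldots$, $\ps(\sqrt2\,)=0.0786\ldots$ and
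$\ps(\sqrt3\,)=0.0416\ldots$ give $c_1>1/0.316$ and
\begin{equation}\label{eq:values}
h(0)>1,\qquad h(1)>\tfrac12,\qquad h(\sqrt2\,)=\tfrac14,\qquad
h(\sqrt3\,)>0.13 .
\end{equation}
Since $h$ decreases, this settles the case $x\le1$.

Next, $\ln h$ is concave, because
$(\ln h)''(x)=\vpi(x)\big(x\ps(x)-\vpi(x)\big)/\ps(x)^2$ and
$x\ps(x)\le\int_x^\infty t\vpi(t)\,dt=\vpi(x)$. On the other hand, each of
$1/(2x^2)$, $p(x)$ and $q(x)$ is the reciprocal of a product of positive affine
functions on the interval in question, so its logarithm is convex. It is thus
enough to compare these functions with $h$ at the endpoints. At $1$ and
$\sqrt2$, the function $1/(2x^2)$ equals $\frac12$ and $\frac14$. Also,
\begin{align*}
p(\sqrt2\,)&<\tfrac{0.095}{0.4}<\tfrac14,&
p(\sqrt3\,)&<\tfrac{0.095}{0.732}<0.13,\\
q(\sqrt2\,)&=\tfrac14,&
q(\sqrt3\,)&=\tfrac18<0.13 .
\end{align*}
By \eqref{eq:values}, none of these values exceeds the corresponding value
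of~$h$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bgh}]
Equality holds at $a=0$, so it suffices to show that
\[
\frac{\partial}{\partial a}\big(\ps(u)+\ps(v)\big)
=\frac{(1-ax)\vpi(u)-(1+ax)\vpi(v)}{(1-a^2)^{3/2}}
\]
is nonpositive. This is clear if $ax\ge1$. If $ax<1$, then the inequalities
$x^{2k}\ge3^k\ge2k+1$ give
\[
\ln\frac{\vpi(u)}{\vpi(v)}=\frac{2ax}{1-a^2}
=2ax\sum_{k=0}^\infty a^{2k}
\le2ax\sum_{k=0}^\infty\frac{(ax)^{2k}}{2k+1}
=\ln\frac{1+ax}{1-ax},
\]
as required.
\end{proof}

\end{document}
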